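\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\ \ \mbox{\rule{8pt}{8pt}}\par\vspace{0.3cm}}
\newcommand{\ra}{\longrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\ka}{{\bf k}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Zp}{{\bf Z}_{(p)}}
\newcommand{\N}{{\bf N}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\eps}{\varepsilon}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{fact}[prop]{Fact}
\title{Cohomology of bifunctors and Hochschild cohomology of Schur algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We compute the stable rational cohomology of $GL_n$ with coefficients in all tensor products of symmetric, exterior and divided powers of the adjoint representation and of its Frobenius twists. The answer is the homology of an explicit product of Eilenberg--MacLane spaces indexed by necklaces. As a special case we obtain the Hochschild cohomology of the Schur algebras $S(n,d)$ for all $n\geq d$, over the integers and in every positive characteristic, where we also treat each block.
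\end{abstract}

\section{Introduction}
Let $\ka$ be a field of characteristic $p>0$ and let $F$ be a strict polynomial functor of degree $d$ over $\ka$. Our subject is the rational cohomology
\[H^*(GL_n,F(\gl_n^{(r)})),\]
where $\gl_n^{(r)}$ is the $r$--th Frobenius twist of the adjoint representation and $n\geq dp^r$. In this range the groups do not depend on $n$. They are the basic examples of the bifunctor cohomology of Franjou and Friedlander [FF]. For $F=\Gamma^d$ they contain Touz\'e's universal classes [T2], on which the cohomological finite generation theorem for reductive groups rests [TvdK].

The effect of the twist is understood. By the formality discovered by Cha\l upnik [C1], which he explained in [C2] by means of affine strict polynomial functors, twisting amounts to tensoring with the graded space $A_r$ which is one--dimensional in degrees $0,2,\ldots,2p^r-2$. For the groups at hand Touz\'e [T3], adapting [C1], obtained
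\[H^*(GL_n,F(\gl_n^{(r)}))\simeq H^*(GL_n,F(\gl_n\ot A_r)).\]
This removes the twist, but leaves the right--hand side to be computed, which is a serious problem already for $r=0$. Indeed, $\Gamma^d(\gl_n)$ is the Schur algebra $S(n,d)$, and $H^*(GL_n,\Gamma^d(\gl_n))$ is its Hochschild cohomology. For $r=1$ we get the Hochschild cohomology of $S(n,d)$ with coefficients in the affine Schur algebra $\Gamma^d(\gl_n\ot A_1)$ of [C2].

The groups are known for tensor and symmetric powers and their products [FF], [T1]. This settles degrees $d<p$, and [FF] also treats $\Lambda^2$ and $\Gamma^2$ for $p=2$. The Hochschild cohomology of Schur algebras is known for blocks of weight one [PX] and for $n=2$ [MT]; in low degrees it can be compared with that of the symmetric groups [FM]. To our knowledge, the general case of $\Lambda^d$ and $\Gamma^d$ was open.

We solve the problem for all tensor products of symmetric, exterior and divided powers, all $p$ and all $r$, and for $r=0$ also over $\Z$. Here is a sample. Let $P_j(z,t)$ be the Poincar\'e series of $H_*(K(\Z,j);\ka)$, with $t$ recording the degree and $z$ the filtration by symmetric products of the $j$--sphere. It is classical, and we recall it in Section 5. Then
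\[\sum_{d,i}\dim\HH^i(S(d,d))\,z^dt^i=\prod_{l\geq 1}\ \prod_{j=2l'}^{2l}P_j(z^lt^{2l},t^{-1}),\]
where $l'$ denotes the largest divisor of $l$ prime to $p$.

Let us describe the argument informally. Up to a shift, $\Lambda^d$ and $\Gamma^d$ are the values of the derived symmetric power on the spheres $S^1$ and $S^2$. Symmetric powers of sums of copies of $\gl_n$ have no higher cohomology. So our groups are the homotopy groups of the ring of invariants of several matrices, evaluated on a wedge of spheres. By Donkin's theorem this simplicial ring is polynomial in each simplicial degree, but the face maps are not linear in the generators. The main point is a formality statement, Theorem 4.2: after localizing at $p$, a change of generators makes all the simplicial operators linear. It remains to find the homotopy groups of the module of generators, which is an exercise on cyclic groups acting on spheres.

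Several ingredients come from elsewhere. Derived functors of non--additive functors were applied to Ext--computations for strict polynomial functors in [T4]. In characteristic zero the derived ring of matrix invariants is the stable representation homology of Berest and Ramadoss [BR]; there traces are free linear generators and no analogue of Theorem 4.2 is needed. Cyclic fixed points play a similar role in the description of the $K$--theory of square--zero extensions by Lindenstrauss and McCarthy [LM], although we do not use it.

Here is the plan. Section 2 describes the ring of matrix invariants and its indecomposables. In Section 3 we evaluate it on wedges of spheres and relate it to cohomology. Formality is proved in Section 4. Section 5 contains the main result, Theorem 5.1, and its consequences for Frobenius twists and Schur algebras. The last section gives examples and indicates what remains open.

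\section{The ring of matrix invariants}
In this section we work over $\Z$. For a pointed set $Y$ we write $\tilde\Z[Y]$ for the free abelian group on $Y$ modulo the base point, and similarly for other rings. We think of the elements of the smash power $Y^{\wedge l}$ as words of length $l$; all words containing the base point are identified with the base point. The cyclic group $C_l$ acts by rotation, and
\[N_l(Y):=Y^{\wedge l}/C_l\]
is the pointed set of {\em necklaces} of length $l$. Every necklace other than the base point is uniquely a power $u^b$ of a {\em primitive} necklace $u$, i.e.\ of one which is not a proper power. The map $w\mapsto w^p$ is a natural injection $N_l(Y)\ra N_{pl}(Y)$.

Let $Y$ be finite. By means of the trace form we identify the symmetric algebra $S(\gl_n\ot\tilde\Z[Y])$ with the ring of polynomial functions of $n\times n$ matrices $M_y$, $y\in Y$, where the matrix attached to the base point is zero. A pointed map $f$ acts by the substitution $M_y\mapsto M_{f(y)}$.

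Let $\Sym=\Z[e_1,e_2,\ldots]$ be the ring of symmetric functions, and let $\psi_j$ be the $j$--th power sum. For $g\in\Sym$ and a word $w=y_1\ldots y_l$ we denote by $g(w)$ the value of $g$ on the eigenvalues of $M_{y_1}\cdots M_{y_l}$. This is a $GL_n$--invariant polynomial which depends only on the necklace of $w$. We have
\[g(w^j)=(g\circ\psi_j)(w),\]
where $g\mapsto g\circ\psi_j$ is the ring endomorphism of $\Sym$ which raises the variables to the $j$--th power. We need the following theorem of Donkin [D2], [D3] (see also [DP]).

\begin{fact}\mbox{}
\begin{enumerate}
\item The group $H^i(GL_n,S^d(\gl_n\ot\tilde\Z[Y]))$ vanishes for $i>0$. The same holds over any field, and the invariants commute with base change.
\item Let $R(Y)$ be the polynomial ring over $\Z$ on the symbols $e_a(u)$, where $a\geq1$ and $u$ is a primitive necklace. Give $e_a(u)$ the degree $al$, where $l$ is the length of $u$. Then for $n\geq d$ the evident map
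\[R_d(Y)\ra H^0(GL_n,S^d(\gl_n\ot\tilde\Z[Y]))\]
is an isomorphism.
\end{enumerate}
\end{fact}
Thus $R$ is a functor from finite pointed sets to graded rings, and $g(w)\in R(Y)$ is defined for all necklaces $w$ and is natural in $Y$. Let $I\subset R$ be the ideal of elements of positive degree, and let $Q:=I/I^2$.

It is convenient to put $\eps_a:=(-1)^{a-1}e_a$. Newton's formula gives $\psi_a\equiv a\eps_a$ modulo decomposable elements of $\Sym$. Since $\psi_a\circ\psi_j=\psi_{aj}$ and the indecomposables of $\Sym$ are torsion free, we get
\begin{equation}\label{cong}
\eps_a\circ\psi_j\equiv j\,\eps_{aj}\quad\mbox{modulo decomposables.}
\end{equation}

\begin{prop}\mbox{}
\begin{enumerate}
\item There is a natural isomorphism $Q_d(Y)\simeq\tilde\Z[Y^{\wedge d}]^{C_d}$.
\item Let $d=mp^h$ with $m$ prime to $p$. For $w\in N_{d/p^i}(Y)$ let $[w]_i$ be the corresponding generator of $\tilde\Z_{(p)}[N_{d/p^i}(Y)]$. The map $[w]_i\mapsto\eps_{p^i}(w)$ identifies $Q_d(Y)\ot\Zp$ with the quotient of
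\[\bigoplus_{i=0}^h\tilde\Z_{(p)}[N_{d/p^i}(Y)]\]
by the relations $[w^p]_i=p[w]_{i+1}$, $0\leq i<h$.
\end{enumerate}
\end{prop}
{\bf Proof: }For a word $w$ of length $l=d/a$ consider the assignment
\[\eps_a(w)\mapsto\sum_{\gamma\in C_l}(\gamma w)^a.\]
For primitive $w$ it matches the basis of $Q_d(Y)$ given by Fact 2.1 with the basis of orbit sums. Hence it defines an isomorphism. If $w=u^j$ with $u$ primitive, then the left--hand side equals $j\eps_{aj}(u)$ in $Q_d(Y)$ by (\ref{cong}), and the right--hand side is $j$ times the orbit sum of $u^{aj}$. So the formula holds for all words, which shows naturality.

The relations in the second part hold by (\ref{cong}). They express every generator through those $[w]_i$ for which $w=u^j$ with $u$ primitive and $j$ prime to $p$. Such a generator maps to $j\eps_{jp^i}(u)$. These elements form a basis of $Q_d(Y)\ot\Zp$, so there are no further relations.\qed

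\section{Deriving the ring of invariants}
We apply functors to simplicial objects degreewise. We freely use the Dold--Kan correspondence, and the fact that functors applied in this way preserve homotopy equivalences of simplicial modules [Do].

Fix a finite set $E$ of letters and a function $\delta:E\ra\{0,1,2\}$. For $\alpha\in\N^E$ put $|\alpha|:=\sum\alpha_x$ and $\delta(\alpha):=\sum\alpha_x\delta(x)$. The functors we are interested in are
\[F^{\alpha}:=\bigotimes_{\delta(x)=0}S^{\alpha_x}\ \ot\bigotimes_{\delta(x)=1}\Lambda^{\alpha_x}\ \ot\bigotimes_{\delta(x)=2}\Gamma^{\alpha_x}.\]
A word or necklace $w$ in the letters of $E$ has a {\em content} $\alpha(w)\in\N^E$, which counts the occurrences of each letter. We write $\delta(w):=\delta(\alpha(w))$.

Let $S^a$ be the simplicial sphere with one non--degenerate simplex besides the base point, and let
\[X:=\bigvee_{x\in E}S^{\delta(x)}.\]
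A simplex of $X$ other than the base point lies in exactly one of the spheres. Thus a word in the simplices of $X$ has an underlying word in $E$, and a simplicial operator either preserves the latter or produces the base point. Hence the simplicial ring $R(X)$ is graded by $\N^E$, with $\eps_a(w)$ of content $a\alpha(w)$.

\begin{prop}
Let $\ka$ be $\Z$ or a field, and let $n\geq|\alpha|$. Then
\[H^i(GL_{n,\ka},F^{\alpha}(\gl_n\ot\ka))\simeq\pi_{\delta(\alpha)-i}(R(X)_{\alpha}\ot\ka).\]
\end{prop}
{\bf Proof: }The part of content $\alpha$ of $S(\gl_n\ot\tilde\Z[X])$ is the simplicial module
\[\bigotimes_{x\in E}S^{\alpha_x}(\gl_n\ot\tilde\Z[S^{\delta(x)}]).\]
Let $K$ be its normalized complex. It consists of free abelian groups and vanishes above degree $\delta(\alpha)$ [DoP].

We recall the d\'ecalage isomorphisms [I, I.4.3.2.1]. For a free module $W$ over any commutative ring, the homotopy of $S^c(W\ot\tilde\Z[S^1])$ is $\Lambda^c(W)$ in degree $c$, and that of $S^c(W\ot\tilde\Z[S^2])$ is $\Gamma^c(W)$ in degree $2c$, naturally in $W$ and in the ring. By the K\"unneth formula we obtain an exact sequence of $GL_n$--modules
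\begin{equation}\label{res}
0\ra F^{\alpha}(\gl_n)\ra K_{\delta(\alpha)}\ra\cdots\ra K_1\ra K_0\ra0,
\end{equation}
which stays exact after tensoring with $\ka$. Each $K_s$ is a direct summand of $S^{|\alpha|}(\gl_n\ot\tilde\Z[X_s])$. By Fact 2.1, (\ref{res}) is a resolution by acyclic modules, and its invariants form the normalized complex of $R(X)_{\alpha}$.\qed

Next we turn to the indecomposables. For $a\geq0$ and $b\geq1$ put
\[Q(a,b):=\tilde\Z[(S^a)^{\wedge b}]^{C_b}.\]
For a necklace $w=u^b$ in $E$, with $u$ primitive, put $Q(w):=Q(\delta(u),b)$ and assign to it the content $\alpha(w)$.

The space $X^{\wedge d}$ is a wedge indexed by the words of length $d$ in $E$. The word $u^b$ has stabilizer $C_b$, and its summand is $T_u^{\wedge b}$, where $T_u$ is the smash product of the spheres attached to the letters of $u$. Moreover $\tilde\Z[T_u]$ is homotopy equivalent to $\tilde\Z[S^{\delta(u)}]$. So Proposition 2.2.1 gives a homotopy equivalence
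\begin{equation}\label{dec}
Q(X)\simeq\bigoplus_wQ(w),
\end{equation}
where $w$ runs over all necklaces in $E$.

Given a prime $p$, write $b=mp^h$ with $m$ prime to $p$, and define the set of integers
\[J(a,b):=\left\{\begin{array}{ll}\{j:\ am\leq j\leq ab\}&\mbox{if $p=2$ or $a(b-1)$ is even,}\\ \emptyset&\mbox{otherwise.}\end{array}\right.\]
For $w=u^b$ as above we put $J(w):=J(\delta(u),b)$.

\begin{prop}\mbox{}
\begin{enumerate}
\item Let $\ka$ be a field of characteristic $p$. Then $\pi_j(Q(a,b)\ot\ka)$ is one--dimensional for $j\in J(a,b)$, and zero otherwise.
\item Let $a>0$ be even. Then $\pi_{ab}Q(a,b)=\Z$. For even $j$ with $0\leq j<ab$ the group $\pi_jQ(a,b)$ is finite cyclic, and its $p$--part has order $p^f$, where $f\geq0$ is the least integer such that $j<amp^f$. The other homotopy groups vanish.
\end{enumerate}
\end{prop}
{\bf Proof: }For $a=0$ the module $Q(a,b)$ is constant and equal to $\Z$. So let $a>0$, and write $N_l:=N_l(S^a)$. By Proposition 2.2,
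\[Q(a,b)\ot\ka\simeq\tilde\ka[N_m]\oplus\bigoplus_{l=mp,mp^2,\ldots,b}\tilde\ka[N_l/N_{l/p}].\]
The reduced homology of $(S^a)^{\wedge l}$ is a character $\chi$ of $C_l$ placed in degree $al$, and a generator of $C_l$ acts by $(-1)^{a(l-1)}$. This element of $\ka$ is the same for $l=m,mp,\ldots,b$. It equals $1$ precisely when $J(a,b)$ is non--empty.

Since $m$ is prime to $p$, the first summand contributes $\ka$ in degree $am$ if $\chi$ is trivial, and nothing otherwise.

Now let $p$ divide $l$. The fixed points of $C_p$ in $(S^a)^{\wedge l}$ form $(S^a)^{\wedge l/p}$, and all the other simplices have stabilizers of order prime to $p$. Thus the normalized chains of this pair form a complex of projective $\ka C_l$--modules. It vanishes above degree $al$, and its coinvariants compute $\pi_j:=\pi_j\tilde\ka[N_l/N_{l/p}]$. Writing $H_s$ for $H_s(C_l,\chi)$, we get the exact sequence in hyperhomology
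\[H_{j-al/p}\ra H_{j-al}\ra\pi_j\ra H_{j-1-al/p}\ra H_{j-1-al}.\]
If $\chi$ is non--trivial, then all the $H_s$ vanish, and so do the $\pi_j$. Otherwise $H_s=\ka$ for all $s\geq0$. Then for $j<al$ we see that $\pi_j$ is $\ka$ if $j>al/p$, and zero if not. For $j>al$ we know that $\pi_j=0$. In particular $\pi_{al+1}=0$, so the first arrow is injective for $j=al$, hence bijective. Therefore $\pi_{al}=\ka$. The intervals $al/p<j\leq al$, together with the point $am$, partition $J(a,b)$. This proves the first part.

For the second part we use a standard cell structure on representation spheres (cf.\ [HHR, Sect.~3.3]). The realization of $(S^a)^{\wedge b}$ is the one--point compactification $S^V$ of the complex representation $V={\bf C}[C_b]^{a/2}$. The groups $\pi_*Q(a,b)$ can be computed from the invariant reduced cellular chains of any equivariant cell structure on $S^V$.

Localize at $p$ and write $C_b=C_m\times G$ with $G=C_{p^h}$. Taking $C_m$--invariants is exact. Moreover $C_m$ acts trivially on the homology of the $G$--invariant chains, because it acts through the connected group of unitary $G$--automorphisms of $V$. So we may replace $C_b$ by $G$.

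Decompose $V$ into $G$--stable lines $L_1,L_2,\ldots$, ordered so that the kernels $G_1\supseteq G_2\supseteq\ldots$ of the action decrease. Adding $L_s$ attaches to $S^{L_1\oplus\cdots\oplus L_{s-1}}$ one orbit $G/G_s$ of cells of dimension $2s-1$ and one such orbit of cells of dimension $2s$. The boundary of a $2s$--cell is the difference of two $(2s-1)$--cells of the orbit. The boundary of a $(2s-1)$--cell is the fundamental cycle of the previous sphere, which is the sum over its orbit of top cells.

Hence the invariant chains have rank one in each degree from $0$ to $ab$, and the differentials leaving degrees $2s$ and $2s-1$ are $0$ and $[G:G_s]$. The homology is therefore $\Zp$ in degree $ab$, cyclic of order $[G:G_s]$ in degree $2s-2$, and zero in odd degrees. Finally, for $0\leq f\leq h$ there are exactly $amp^f/2$ lines with $[G:G_s]\leq p^f$. This gives the stated orders.\qed

\section{Formality}
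The simplicial ring $R(X)$ is polynomial in each simplicial degree. However, a face map may send a primitive necklace $u$ to a power $v^j$. It then sends the generator $\eps_a(u)$ to $(\eps_a\circ\psi_j)(v)$, which in general involves products of generators. In this section we remove these products, using the classical fact that products vanish on a suspension.

\begin{lem}
Let $Y$ be a pointed simplicial set whose realization is a reduced suspension. Let $f,g:Y\ra I$ be pointed maps into an ideal of a simplicial commutative ring, where $I$ is based at $0$. Then the map $\tilde\Z[Y]\ra I^2$ given by $y\mapsto f(y)g(y)$ is null--homotopic.
\end{lem}
{\bf Proof: }This map is the composite
\[\tilde\Z[Y]\ra\tilde\Z[Y\wedge Y]\ra I^2\]
of the reduced diagonal and of $y\wedge y'\mapsto f(y)g(y')$. The reduced diagonal of a suspension is null--homotopic. So the first arrow is zero in the derived category. Its source is a non--negatively graded complex of free abelian groups, hence the arrow is null--homotopic.\qed

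\begin{theo}
For every prime $p$ there is an isomorphism of simplicial $\N^E$--graded algebras
\[S(Q(X))\ot\Zp\simeq R(X)\ot\Zp.\]
\end{theo}
{\bf Proof: }We localize everything at $p$ and drop $X$ from the notation. It suffices to construct, for each $\alpha\neq0$, a simplicial linear section of the projection $R_{\alpha}\ra Q_{\alpha}$. Indeed, the resulting map $S(Q)\ra R$ is surjective, since it is an isomorphism on indecomposables. By Fact 2.1 both sides are free of the same finite rank in each simplicial degree and each content. So the map is bijective.

If $\delta(\alpha)=0$, then $R_{\alpha}$ and $Q_{\alpha}$ are constant simplicial modules and $Q_{\alpha}$ is free. In this case a section exists.

Let $\delta(\alpha)>0$, and write $d=|\alpha|=mp^h$ with $m$ prime to $p$. For $0\leq i\leq h$ let $Y_i\subset N_{d/p^i}(X)$ consist of the base point and the necklaces of content $\alpha/p^i$. Raising to the $p$--th power embeds $Y_{i+1}$ into $Y_i$.

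The space $Y_i$ is a (possibly trivial) wedge of spaces $T_u^{\wedge b}/C_b$ with $\delta(u)>0$. The realization of such a space is $S^V/C_b$, where $C_b$ permutes the factors of $V=({\bf R}^{\delta(u)})^b$. Since $V$ contains a trivial line, $S^V/C_b$ is a suspension. Hence Lemma 4.1 applies to each $Y_i$.

By Proposition 2.2.2, we get a section once we find simplicial linear maps
\[\eta_i:\tilde\Z_{(p)}[Y_i]\ra(I^2)_{\alpha},\qquad 0\leq i\leq h,\]
such that the maps $s_i(w):=\eps_{p^i}(w)+\eta_i(w)$ satisfy
\begin{equation}\label{rel}
s_i(w^p)=p\,s_{i+1}(w)\quad\mbox{for }w\in Y_{i+1}.
\end{equation}
We construct them by descending induction on $i$, with the additional requirement that each $\eta_i$ be null--homotopic. We start with $\eta_h:=0$.

Suppose that $\eta_{i+1}$ is given. Then (\ref{rel}) says that the restriction of $\eta_i$ to $Y_{i+1}$ must be the map
\[\rho(w):=(p\,\eps_{p^{i+1}}-\eps_{p^i}\circ\psi_p)(w)+p\,\eta_{i+1}(w).\]
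By (\ref{cong}) the symmetric function in parentheses is a sum of products $fg$, with $f$ and $g$ homogeneous of positive degree. By Lemma 4.1 and the inductive assumption, $\rho$ is therefore null--homotopic as a map to $I^2$. Projecting, we see that it is null--homotopic as a map to $(I^2)_{\alpha}$.

On normalized chains write $\rho=\partial\kappa+\kappa\partial$. The non--degenerate simplices of $Y_{i+1}$ form a subset of those of $Y_i$. So $\kappa$ extends to a linear map $\kappa'$ of degree one on the normalized chains of $Y_i$. We let $\eta_i$ be the simplicial map corresponding to $\partial\kappa'+\kappa'\partial$. It extends $\rho$ and is null--homotopic, which completes the induction.\qed

\section{The cohomology of bifunctors}
We first recall the classical objects in which the answer is expressed. For a field $\ka$ of characteristic $p$ let
\[L_sS^c(\ka,j):=\pi_sS^c(\tilde\ka[S^j]),\qquad P_j(z,t):=\sum_{c,s}\dim L_sS^c(\ka,j)\,z^ct^s.\]
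We have $P_0=(1-z)^{-1}$ and $P_1=1+zt$. For $j\geq1$ the sum $L_*S(\ka,j)$ of these groups is $H_*(K(\Z,j);\ka)$ [DoP].

For $j\geq2$ the computations of Serre and Cartan, with the weights determined in [N] (see also [M]), give the following. The series $P_j$ is the Poincar\'e series of the free graded commutative algebra (polynomial if $p=2$) on the classes $\theta\iota$. Here $\iota$ has degree $j$, and $\theta$ is the identity or an admissible monomial of the form
\[Sq^{s_1}\cdots Sq^{s_v}\ \ (s_v\geq2),\qquad\mbox{resp.}\qquad\beta^{\epsilon_1}P^{s_1}\cdots\beta^{\epsilon_v}P^{s_v}\ \ (s_v\geq1),\]
for $p=2$, resp.\ $p$ odd. One requires $s_1$, resp.\ $2s_1$, to be smaller than the degree of the class to which $Sq^{s_1}$, resp.\ $P^{s_1}$, is applied. The variable $z$ records the weight, which is $1$ for $\iota$ and $p^v$ for $\theta\iota$.

We can now prove the main result. In it $w$ runs over all necklaces in $E$, and for each $\alpha$ we take any $n\geq|\alpha|$.

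\begin{theo}\mbox{}
\begin{enumerate}
\item Let $\ka$ be $\Z$ or a field of characteristic $p$. Then
\[H^i(GL_{n,\ka},F^{\alpha}(\gl_n\ot\ka))\simeq\pi_{\delta(\alpha)-i}\Bigl(S\Bigl(\bigoplus_wQ(w)\Bigr)_{\alpha}\ot\ka\Bigr).\]
\item Over a field $\ka$ of characteristic $p$ there is an isomorphism of multigraded spaces
\[\bigoplus_{\alpha,i}H^i(GL_n,F^{\alpha}(\gl_n))\simeq\bigotimes_w\ \bigotimes_{j\in J(w)}L_*S(\ka,j).\]
In a factor indexed by $w$, the summand $L_sS^c(\ka,j)$ has content $c\,\alpha(w)$ and cohomological degree $c\,\delta(w)-s$.
\end{enumerate}
\end{theo}
{\bf Proof: }A field of characteristic $p$ is a $\Zp$--algebra. So for fields the first part follows from Proposition 3.1, Theorem 4.2 and (\ref{dec}). For $\ka=\Z$ the same statements show that the two sides are isomorphic after localization at any prime. Both are finitely generated abelian groups, hence they are isomorphic.

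By Proposition 3.2.1, $Q(w)\ot\ka$ is homotopy equivalent to the sum of the $\tilde\ka[S^j]$ for $j\in J(w)$. The symmetric algebra takes sums to tensor products. Thus the second part follows from the first one and the Eilenberg--Zilber theorem.\qed

To pass to Frobenius twists we use the collapsing theorem for bifunctors [T3], together with the comparison theorem [FF, Th.~1.5]. They state that for a strict polynomial functor $F$ of degree $d$ and $n\geq dp^r$ there is a graded isomorphism
\begin{equation}\label{coll}
H^*(GL_n,F(\gl_n^{(r)}))\simeq H^*(GL_n,F(\gl_n\ot A_r)).
\end{equation}
The right--hand side is graded by the sum of the cohomological degree and the degree induced by $A_r$.

Consider the alphabet $E_r:=E\times\{0,\ldots,p^r-1\}$ with $\delta(x,c):=\delta(x)$. For a necklace $w$ in $E_r$ let $\bar\alpha(w)\in\N^E$ count the first coordinates of its letters, and let $\|w\|$ be the sum of their second coordinates.

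\begin{cor}
Over a field of characteristic $p$, for any $r\geq0$ and with $n\geq|\alpha|p^r$, we have
\[\sum_{\alpha,i}\dim H^i(GL_n,F^{\alpha}(\gl_n^{(r)}))\,z^{\alpha}t^i=\prod_w\ \prod_{j\in J(w)}P_j\bigl(z^{\bar\alpha(w)}t^{\delta(w)+2\|w\|},t^{-1}\bigr),\]
where $w$ runs over the necklaces in $E_r$.
\end{cor}
{\bf Proof: }By the exponential property of $S$, $\Lambda$ and $\Gamma$, the module $F^{\alpha}(\gl_n\ot A_r)$ is the sum of the $F^{\beta}(\gl_n)$ over all $\beta\in\N^{E_r}$ which project to $\alpha$. The summand indexed by $\beta$ has degree $\sum2c\,\beta_{(x,c)}$. Now we apply (\ref{coll}) and Theorem 5.1.2 for the alphabet $E_r$.\qed

Finally we come to the Schur algebras $S(n,d)=\Gamma^d(\gl_n)$, $n\geq d$. Over a field of characteristic $p$ their blocks are labelled by the pairs consisting of a $p$--core $\kappa$ and an integer $v\geq0$, called the weight, such that $|\kappa|+pv=d$ [D1]. Any two blocks of the same weight, for any values of $n\geq d$, are derived equivalent [CR, Sect.~7.6], [HTY]. So they have the same Hochschild cohomology. We write $B_v$ for a block of weight $v$.

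\begin{cor}
Let $n\geq d$.
\begin{enumerate}
\item Over $\Z$, the group $\HH^i(S(n,d))$ is isomorphic to $\pi_{2d-i}$ of the part of degree $d$ of $S(\bigoplus_{l\geq1}Q(2,l))$. Here $Q(2,l)$ has degree $l$, and its homotopy type is given by Proposition 3.2.2.
\item Over a field of characteristic $p$, with $l'$ denoting the largest divisor of $l$ prime to $p$,
\[H(z,t):=\sum_{d,i}\dim\HH^i(S(n,d))\,z^dt^i=\prod_{l\geq1}\ \prod_{j=2l'}^{2l}P_j(z^lt^{2l},t^{-1}).\]
\item For the blocks we have
\[\sum_{v,i}\dim\HH^i(B_v)\,z^{pv}t^i=H(z,t)\prod_{l\geq1}\frac{1-z^l}{(1-z^{pl})^p}.\]
\end{enumerate}
\end{cor}
{\bf Proof: }For $n\geq d$, the $S(n,d)$--bimodules are the same as the strict polynomial bifunctors of bidegree $(d,d)$. Over a field, [FF, Th.~1.5] thus gives a natural isomorphism
\[\HH^*(S(n,d),M)\simeq H^*(GL_n,M)\]
for any finite dimensional bimodule $M$, where $GL_n$ acts by conjugation.

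Take for $E$ a single letter with $\delta=2$. Then (\ref{res}) is a resolution of the regular bimodule $\Gamma^d(\gl_n)$ by bimodules $K_s$. By the above isomorphism and Fact 2.1, the $K_s$ have no higher Hochschild cohomology over any field. The Hochschild complex over $\Z$ consists of finitely generated free groups, so they have none over $\Z$ either. Moreover $\HH^0(S(n,d),K_s)$ coincides with the $GL_n$--invariants of $K_s$, since these are saturated subgroups of $K_s$ which agree over ${\bf Q}$. Hence
\[\HH^*(S(n,d))\simeq H^*(GL_n,\Gamma^d(\gl_n))\]
over $\Z$ as well as over fields.

In our alphabet there is one necklace of each length $l$. Its module is $Q(2,l)$, and $J(2,l)=\{2l',\ldots,2l\}$. So the first two parts follow from Theorem 5.1.

The last part follows by the counting argument used for symmetric groups in [BKL]. Hochschild cohomology is additive over blocks. Therefore $H(z,t)$ is the product of the series for the blocks and of the generating function of $p$--cores, and the latter is $\prod_l(1-z^{pl})^p/(1-z^l)$.\qed

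\section{Concluding remarks}
Let us look at the first cases. Let $p=2$, and let $a(t)$ be the Poincar\'e series of $A_r$. By Corollary 5.2, the cohomology with coefficients in $\Lambda^2(\gl_n^{(r)})$ and $\Gamma^2(\gl_n^{(r)})$ has Poincar\'e series
\[a(t)^2+t\,a(t^2)\qquad\mbox{and}\qquad a(t)^2+(1+t+t^2)\,a(t^2)\]
respectively. This is the case treated in [FF].

For $d=p$, Corollary 5.3 shows that $\HH^i(S(p,p))$ is one--dimensional for $1\leq i\leq2p-2$ and vanishes in higher degrees, in accordance with [PX]. For $p=2$ and $d=4$ we get the Poincar\'e polynomial
\[5+4t+5t^2+3t^3+2t^4+t^5+t^6.\]
Its value at $t=-1$ is the number of partitions of $4$, as comparison with characteristic zero requires. Its degree is the global dimension of $S(4,4)$ found by Totaro [To].

The restriction $\delta\leq2$ was needed only to identify the coefficients in Proposition 3.1. Theorem 4.2 holds, with the same proof, for any finite wedge of spheres. Thus it determines all the Dold--Puppe derived functors of the stable ring of matrix invariants.

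Our results have three limitations. First, the isomorphisms are additive and depend on choices. In particular we do not determine the cup product on $\HH^*(S(n,d))$, which in degree zero is the multiplication in the centre of the group algebra of $\Sigma_d$. Second, we work in the stable range. For $n<d$ the sequence (\ref{res}) is still an acyclic resolution, but the invariants satisfy relations and the proof of Theorem 4.2 does not apply. Third, we do not treat $S_{\lambda}(\gl_n)$ for a general Schur functor $S_{\lambda}$. It would be interesting to know whether necklaces govern that case too.

\end{document}
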